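\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mata}{\mathcal A}
\newcommand{\matb}{\mathcal B}

\title{Joint source-channel coding with feedback:\\ fixed blocklength, bounded redundancy\\ and low complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the redundancy $C\ell-kR(d)$ incurred when $k$ samples of a memoryless source are sent with average distortion $d$ in $\ell$ uses of a channel with noiseless feedback. The distortion measure is bounded and the reproduction alphabet is finite. We prove three results. First, on every discrete memoryless channel, codes of fixed length attain redundancy $O(\log k)$. This was known only for codes of variable length, and without feedback the redundancy can be of order at least $\sqrt k$. Second, channel noise can help. Noiseless and erasure channels force a redundancy of $\frac12\log k$, but on every channel with positive transition probabilities, variable-length codes make the coefficient of $\log k$ tend to zero with the Hamming distortion. For a binary symmetric source over a binary symmetric channel, the redundancy is bounded whenever there is bandwidth expansion. Third, on the Gaussian channel, every such source can be sent at fixed blocklength with redundancy $k^{\epsilon}$, for any $\epsilon>0$, using $O(k\log^2k)$ operations.
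\end{abstract}

\section{Introduction}

Elias \cite{elias} and Schalkwijk and Bluestein \cite{sb} found that feedback matches a Gaussian source perfectly to a Gaussian channel at every integer bandwidth expansion. Their scheme has a fixed blocklength, it meets Shannon's limit with equality, and it needs almost no computation. Exact matching requires special coincidences between the source and the channel \cite{grv,gr}. This paper asks how much of these three properties is available without such coincidences.

Suppose that $k$ source samples are reproduced with average distortion $d$ after $\ell$ channel uses on average. We call $C\ell-kR(d)$ the \emph{redundancy}, where $C$ is the capacity and $R(d)$ is the rate-distortion function.\footnote{Logarithms are natural. The letters $K$ and $c$ denote positive constants that do not depend on blocklengths and may change from line to line.} Over a noiseless channel, and under regularity conditions, the least redundancy is
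\begin{equation}
 \tfrac12\log k+o(\log k); \label{intro:noiseless}
\end{equation}
see Pilc \cite{pilc}, Zhang, Yang and Wei \cite{zyw}, and the recent general treatment by Fan \cite{fan}. The same term appears in channel synthesis \cite{sw}. Over a noisy channel without feedback it can be much larger. Kochman, Ordentlich and Polyanskiy \cite{kop} considered the binary symmetric source (BSS) over the binary symmetric channel (BSC) with bandwidth expansion, and proved that the distortion exceeds Shannon's limit by $\Omega(k^{-1/2})$. This corresponds to a redundancy of $\Omega(\sqrt k)$.

Kostina, Polyanskiy and Verd\'u \cite{kpv} showed that variable-length feedback (VLF) codes \cite{ppv} remove this penalty. The least average delay satisfies
\begin{equation}
 C\ell^\star(k,d)=kR(d)+O(\log k). \label{intro:kpv}
\end{equation}
Their code is a quantizer followed by a channel code. Its length is random, it pays at least the quantizer's redundancy \eqref{intro:noiseless}, and its complexity is exponential. They note that the logarithm in \eqref{intro:kpv} is absent for the Gaussian pair, and that the Gaussian scheme has proved hard to generalize. We address each of the three differences.
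\begin{itemize}
\item \emph{Variable length is unnecessary.} For every discrete memoryless channel (DMC), the least blocklength of a fixed-length feedback code satisfies
\begin{equation}
 Cn^\star(k,d)=kR(d)+O(\log k). \label{intro:fixed}
\end{equation}
On singular channels, which include noiseless and erasure channels, a term $\frac12\log k$ is necessary even for VLF codes (Theorems \ref{th:fixed} and \ref{th:singular}).

\item \emph{A noisy channel with feedback can beat a noiseless one.} Let all transition probabilities of the DMC be positive. For every finite source and every small Hamming distortion $d$,
\begin{equation}
 C\ell^\star(k,d)\le kR(d)+\frac{K}{\log(1/d)}\log k+O(1). \label{intro:small}
\end{equation}
If uncoded transmission is a degraded version of the optimal test channel, then
\begin{equation}
 C\ell^\star(k,d)=kR(d)+O(1). \label{intro:bounded}
\end{equation}
In particular, \eqref{intro:bounded} holds for the BSS over the BSC in the whole range covered by the lower bound of \cite{kop} (Theorem \ref{th:positive}).

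\item \emph{On the Gaussian channel, exponential complexity is unnecessary.} At every signal-to-noise ratio and for every $\epsilon>0$, there are fixed-length feedback codes with
\begin{equation}
 Cn\le kR(d)+k^\epsilon \label{intro:fast}
\end{equation}
that use $O(k\log^2k)$ operations (Theorem \ref{th:fast}). For comparison, lossy compression by polar codes with large kernels gives redundancy $k^{1/2+\epsilon}$ \cite{wd,wang}.
\end{itemize}

Expansion \eqref{intro:fixed} contrasts with channel coding, where feedback at fixed length leaves the $\sqrt n$ penalty of the BSC unchanged \cite{ppv}. It rests on the observation that every source is successively refinable to second order: adding $r$ nats to a description of $k$ samples wastes only about $r^2/k$ of them. The encoder can therefore spend whatever time the channel leaves over.

Expansions \eqref{intro:small} and \eqref{intro:bounded} need a different mechanism. The encoder starts with a codebook that is too large, so that $e^{\Theta(\sqrt k)}$ codewords describe the source well. It watches the channel noise through the feedback link and lets the noise select one of them. The nats spent on the oversized codebook are then returned, up to a constant. This is related to bits-back coding \cite{hvc,fh}, but our decoder never learns the distribution from which the encoder made its choice. The selection disturbs about $\sqrt n$ of $n$ channel inputs, which is the scaling of covert communication \cite{bgt}.

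Section~\ref{sec:choice} develops the two coding tools for \eqref{intro:small} and \eqref{intro:bounded}, and Section~\ref{sec:main} proves \eqref{intro:fixed}--\eqref{intro:bounded}. Sections~\ref{sec:gauss} and \ref{sec:fast} do the same for \eqref{intro:fast}.

\section{Feedback codes with a choice of message}\label{sec:choice}

\begin{defn}[\!\!\cite{ppv,kpv}]
In a VLF code for a random variable $M$, the encoder and the decoder share a random variable $U$ that is independent of $M$. The input $X_t$ is a function of $(U,M,Y^{t-1})$. The decoder outputs a function of $(U,Y^\tau)$, where $\tau$ is a stopping time of the filtration $\sigma(U,Y^t)$. The code has \emph{fixed length} $n$ if $\tau\equiv n$.
\end{defn}

No termination symbol is available. Any randomization at the encoder is regarded as a part of $U$ that the decoder ignores.

Let $W\colon\mata\to\matb$ be a DMC with capacity $C>0$ and capacity-achieving distributions $P_X^\star$ and $P_Y^\star$. Put
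\begin{equation}
 \imath(x;y)=\log\frac{W(y|x)}{P_Y^\star(y)}.
\end{equation}
This and all other information densities are extended additively to strings. In achievability proofs we delete the inputs outside the support of $P_X^\star$. Every remaining input has $\EE[\imath(X;Y)|X=x]=C$, so for every encoder and every bounded stopping time,
\begin{equation}
 \EE[\imath(X^\tau;Y^\tau)]=C\,\EE[\tau]. \label{eq:wald}
\end{equation}
The channel is \emph{positive} if all $W(y|x)$ are positive. We then put $\beta=-\log\min_{x,y}W(y|x)$, which bounds $|\imath(x;y)|$ and every log-likelihood ratio between two inputs. All constants in this section depend on the channel only.

A \emph{pattern} $\omega$ is a string whose entries are letters or blanks. We write $|\omega|$ for the number of entries that are not blank, and $x\circ\omega$ for the string $x$ overwritten by those entries.

Suppose that the encoder is about to send a string $x$, called the carrier, and that $e^\sigma$ messages would be equally acceptable for a later transmission. Attach a sparse random pattern to each of them. The next theorem shows that the encoder can arrive at a message for which $x\circ\omega$ explains the output better than the true input does, by $\sigma-O(1)$ nats, provided that $\sigma=O(\sqrt n)$.

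\begin{thm}\label{th:refund}
Let the DMC be positive. For all $n\ge1$ and $\sigma\ge1$ there are laws $\nu_0,\dots,\nu_{i_0}$ on patterns of length $n$ with the following properties. Under each law the entries are independent, and an entry that is not blank has law $P_X^\star$. Suppose that the encoder is given a carrier $x\in\mata^n$, a finite set of candidates $b$ with weights satisfying
\begin{equation}
 w_b\ge e^{-\sigma},\qquad \sum_bw_b\ge\tfrac18,
\end{equation}
and independent signatures $\omega(b,i)\sim\nu_i$. Then it can use the channel $n$ times with feedback and select a pair $(b,i)$ such that, with $\omega=\omega(b,i)$, the loss
\begin{equation}
 \mathsf L=\imath(X^n;Y^n)-\imath(x\circ\omega;Y^n)-\log w_b \label{eq:loss}
\end{equation}
satisfies
\begin{equation}
 \EE[\mathsf L]\le K\Big(1+\frac{\sigma^2}{n}\Big),\qquad \EE[i]\le2,\qquad \EE[|\omega|^2]\le K(\sigma+\log n)^2. \label{eq:refund}
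\end{equation}
Moreover, $X_t=x_t$ wherever $\omega$ is blank.
\end{thm}

\begin{proof}
We may increase $\sigma$ to a large constant if it is smaller than that. We may also discard candidates until at most $e^\sigma$ remain. Put $\mu=\min_xD(P_Y^\star\|W(\cdot|x))$. This is positive because $D(W(\cdot|x)\|P_Y^\star)=C>0$.

\textit{Code construction:} Divide time into consecutive rounds of lengths $n_i=\lfloor n/(2i^2)\rfloor$, and put
\begin{equation}
 \epsilon_i=\frac{4\sigma}{\mu n_i},\qquad \gamma_i=K_0\Big(1+\frac{i^2\sigma^2}{n}\Big).
\end{equation}
Here $K_0$ is a large constant. Keep the rounds $i=1,\dots,i_0$ in which $\epsilon_i$ is below a small constant. By the maximality of $i_0$, which may be zero,
\begin{equation}
 (i_0+1)^{-2}\le K\sigma/n. \label{eq:i0}
\end{equation}
Under $\nu_i$, each position of round $i$ carries a letter with probability $\epsilon_i$, and all other positions are blank. Under $\nu_0$ the whole pattern is blank.

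The encoder sends the carrier until it adopts a candidate. In round $i$ it computes, for each $b$,
\begin{equation}
 w_b\prod_{s\le t}L_s,\qquad L_s=\frac{W\big(Y_s\,|\,(x\circ\omega(b,i))_s\big)}{W(Y_s|x_s)}, \label{eq:score}
\end{equation}
where the product is over the elapsed part of the round. As soon as one of these numbers is at least $e^{-\gamma_i}$, possibly at the start of the round, it adopts that $(b,i)$ and sends $x\circ\omega(b,i)$ from then on. If every round fails, it selects any $b$ together with $i=0$.

\textit{Analysis:} After adoption, the two information densities in \eqref{eq:loss} have equal increments. Hence $\mathsf L\le\gamma_i$ after an adoption in round $i$, and $\mathsf L\le\sigma$ if $i=0$. We show below that each round succeeds with conditional probability at least $\frac12$. Then $\EE[i]\le2$ and
\begin{equation}
 \EE[\mathsf L]\le\sum_{i\ge1}2^{1-i}\gamma_i+2^{-i_0}\sigma,
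\end{equation}
which gives the first bound in \eqref{eq:refund} by \eqref{eq:i0}. The third follows from the Chernoff bound, since $|\omega|$ is at most the largest of at most $ne^\sigma$ binomial variables of mean $4\sigma/\mu$.

Fix a round and write $\epsilon=\epsilon_i$. Realize the channel by drawing an independent output for every time and every input letter, and let $Y_t^0$ be the output for the letter $x_t$. The round succeeds if and only if \eqref{eq:score}, computed from $Y^0$, reaches $e^{-\gamma_i}$ for some $b$. Given $Y^0$, these events are independent across candidates. The mean of $L_t$ over the signature is $1+\epsilon\xi_t$, where
\begin{equation}
 \xi_t=\frac{P_Y^\star(Y^0_t)}{W(Y^0_t|x_t)}-1.
\end{equation}
The $\xi_t$ are independent, bounded and of mean zero. Let $a_t=\prod_{s\le t}(1+\epsilon\xi_s)$. By Kolmogorov's inequality and $\log(1+u)\ge u-u^2$ for $u\ge-\frac12$, with probability at least $\frac78$,
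\begin{equation}
 \min_t\log a_t\ge-K(1+n_i\epsilon^2)\ge-K(1+i^2\sigma^2/n). \label{eq:amin}
\end{equation}

Given $Y^0$, let $\tilde\PP$ be the law of one signature after each entry is tilted by $L_t/(1+\epsilon\xi_t)$. If $Y^0$ is drawn from the channel and the signature from $\tilde\PP$, the variables $\log L_t$ are independent. They have second moments $O(\epsilon)$ and means
\begin{equation}
 \epsilon\sum_{x'}P_X^\star(x')D\big(W(\cdot|x')\|W(\cdot|x_t)\big)+O(\epsilon^2)\ge\frac{\epsilon\mu}{2},
\end{equation}
by the convexity of divergence. Their sum over the round thus has mean at least $2\sigma$ and variance $O(\sigma)$. By the inequalities of Chebyshev and Markov, with probability at least $\frac78$ over $Y^0$,
\begin{equation}
 \tilde\PP\Big[\sum_t\log L_t\ge\sigma\Big]\ge\tfrac12. \label{eq:tilthit}
\end{equation}

Fix $Y^0$ satisfying \eqref{eq:amin} and \eqref{eq:tilthit}. We may assume that all $w_b<e^{-\gamma_i}$. Let $T$ be the first time at which candidate $b$ reaches the threshold. At that time \eqref{eq:score} is at most $e^{\beta-\gamma_i}$, so
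\begin{equation}
 \PP[T\le n_i]=\tilde\EE\bigg[\frac{a_T}{\prod_{s\le T}L_s}\,;\ T\le n_i\bigg]\ge\tfrac12\,w_b\,e^{\gamma_i-\beta}\min_ta_t .
\end{equation}
We used \eqref{eq:tilthit} and $w_b\ge e^{-\sigma}$. If $K_0$ is large, these probabilities add up to at least $2$. The round therefore fails with probability at most $\frac14+e^{-2}<\frac12$.
\end{proof}

A decoding error can spoil all $k$ source samples, so its probability should be $O(1/k)$. Giving that protection to a whole message would cost of order $\log k$ channel uses \cite{burnashev}. The next theorem provides it at constant cost to all but the last few bits. The code is posterior matching \cite{horstein,sf} with the random rotations of Li and El Gamal \cite{leg15}.

\begin{thm}\label{th:graded}
Let the DMC be positive. For every discrete $M$ and all bits $B_1,\dots,B_h$, with any joint law, there is a VLF code with
\begin{align}
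 C\,\EE[\tau]&\le H(M)+h\log2+K, \label{eq:gradedtime}\\
 \PP\big[(\hat M,\hat B_h,\dots,\hat B_l)\ne(M,B_h,\dots,B_l)\big]&\le Ke^{-cl},\qquad 1\le l\le h. \label{eq:gradederr}
\end{align}
\end{thm}

\begin{proof}
By adding common random bits, we may assume that the $B_l$ are independent, uniform and independent of $M$.

\textit{Code construction:} Divide the circle $[0,1)$ into arcs of lengths $P_M(m)$. Halve each arc according to $B_h$, then according to $B_{h-1}$, and so on. Call the resulting arcs leaves. The encoder draws $\Theta$ uniformly from the true leaf, so that $\Theta$ is uniform on the circle.

Choose $y_0$ such that $W(y_0|x)$ depends on $x$. Assign to the inputs consecutive intervals of lengths $P_X^\star(x)$, in increasing order of $W(y_0|x)$. Let $\pi_t$ be the posterior of $\Theta$ and $F_t$ its distribution function. The next input is the one whose interval contains $F_t(\Theta)+R_t \bmod 1$, where $R_t$ is common and uniform. The decoder stops when some leaf has posterior at least $\frac12$, and outputs that leaf.

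\textit{Analysis:} Fix an arc $A$, put $g_t=\pi_t(A)$, and let $\EE_A$ denote expectation given $\Theta\in A$. Let $q$ and $q'$ be the laws of the next output given the past, the rotation, and $\Theta\in A$ or $\Theta\notin A$ respectively. Then $g_tq+(1-g_t)q'=P_Y^\star$.

As a function on $[0,1)$, $W(y_0|x)-P_Y^\star(y_0)$ is monotone and not constant, so its first Fourier coefficient is nonzero. Averaging over an arc of length $g\le\frac12$ multiplies the modulus of that coefficient by $\sin(\pi g)/(\pi g)\ge2/\pi$. Apply this to whichever of $A$ and its complement has the smaller posterior. It follows that $(q(y_0)-q'(y_0))^2$ has mean at least $c$ over the rotation. The Bhattacharyya coefficient of $q$ and $q'$ and the divergence $\chi^2(q\|P_Y^\star)$ now give, conditionally on the past,
\begin{align}
 \EE_A\bigg[\sqrt{\frac{1-g_{t+1}}{g_{t+1}}}\bigg]&\le(1-c)\sqrt{\frac{1-g_t}{g_t}}, \label{eq:odds}\\
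 \EE_A[g_{t+1}]&\ge(1+c)\,g_t\qquad\text{if }g_t\le\tfrac12. \label{eq:grow}
\end{align}

Let $\tau_A$ be the first time at which $g_t\ge\frac12$. Say that a step \emph{splits} $A$ if it assigns different inputs to different points of $A$, and let $N_A$ count the splits before $\tau_A$. A split has conditional probability at most $|\mata|g_t$. By \eqref{eq:grow} and $g_t\le1$, we have $\EE_A\sum_{t<\tau_A}g_t\le1/c$. This holds from every starting state, so the expected number of future splits is always bounded. Repeated use of Markov's inequality gives
\begin{equation}
 \PP_A[N_A>j]\le Ke^{-cj}. \label{eq:splits}
\end{equation}

In a step that does not split $A$, $\log g_t$ increases by exactly $\imath(X_{t+1};Y_{t+1})$. In any other step the discrepancy is at most $2\beta$. Optional stopping at $\min\{\tau_A,j\}$, with $j\to\infty$, yields $C\,\EE_A[\tau_A]\le\log(1/g_0)+2\beta\,\EE_A[N_A]$. Taking $A$ to be the true leaf proves \eqref{eq:gradedtime}.

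Let $A'\supset A$ be the arc determined by $(M,B_h,\dots,B_l)$. The ratio $\pi_t(A)/\pi_t(A')$ starts at $2^{1-l}$ and changes only when $A'$ is split, by a factor of at most $e^{2\beta}$. Also, $\pi_t(A)$ grows by a factor of at most $e^\beta$ per step. Therefore
\begin{equation}
 \tau_A-\tau_{A'}\ge\beta^{-1}(l-2)\log2-2N_{A'},
\end{equation}
which by \eqref{eq:splits} exceeds $cl$ except with probability $Ke^{-cl}$. By \eqref{eq:odds} and the maximal inequality for supermartingales, $1-\pi_t(A')$ is exponentially small in $l$ at all times $t\ge\tau_{A'}+cl$, again except with exponentially small probability. Hence $\EE[1-\pi_{\tau_A}(A')]\le Ke^{-cl}$.

Finally, let $\hat A\subset\hat A'$ be the decoded arcs. Since $\pi_\tau(\hat A)\ge\frac12$,
\begin{align}
 \PP[\Theta\notin\hat A']&\le2\,\EE\big[\pi_\tau(\hat A)(1-\pi_\tau(\hat A'))\big]
 =2\,\EE\big[1\{\hat A=A\}(1-\pi_\tau(A'))\big].
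\end{align}
On $\{\hat A=A\}$ we have $\tau=\tau_A$, and \eqref{eq:gradederr} follows.
\end{proof}

\section{Asymptotic expansions of the delay-distortion tradeoff}\label{sec:main}

\subsection{Definitions}

Let $\ell^\star(k,d)$ be the infimum of $\EE[\tau]$ over VLF codes for $S^k$ with $\EE[\sfd(S^k,\hat S^k)]\le d$. Let $n^\star(k,d)$ be the least length of a fixed-length feedback code with the same property. Every VLF code satisfies $I(S^k;Y^\tau|U)\le C\,\EE[\tau]$ \cite{burnashev}. As in \cite{kpv}, data processing gives
\begin{equation}
 kR(d)\le C\ell^\star(k,d)\le Cn^\star(k,d). \label{eq:converse}
\end{equation}
We write $D(\cdot)$ for the inverse of $R(\cdot)$.

\subsection{Regularity assumptions on the source}

\begin{enumerate}[{A}1]
\item The source is stationary and memoryless, on a standard Borel alphabet.
\item The reproduction alphabet is finite, and $\sfd(s^k,z^k)=\frac1k\sum_i\sfd(s_i,z_i)$ with $\sfd$ bounded and nonnegative.
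\item The distortion satisfies $d_{\min}<d<d_{\max}$, where $d_{\min}=\EE[\min_z\sfd(S,z)]$ and $d_{\max}=\min_z\EE[\sfd(S,z)]$.
\end{enumerate}

We use the following standard facts \cite{csiszar}. For a slope $\lambda>0$, let the test channel $P_{Z|S}$ minimize $I(S;Z)+\lambda\EE[\sfd(S,Z)]$. The minimum is $F(\lambda)=\min_{d'}\{R(d')+\lambda d'\}$. Put
\begin{equation}
 \imath_\lambda(s;z)=-\lambda\sfd(s,z)-\log\sum_{z'}P_Z(z')e^{-\lambda\sfd(s,z')}.
\end{equation}
This function is bounded, uniformly for bounded $\lambda$, and
\begin{equation}
 P_{Z|S}(z|s)=P_Z(z)e^{\imath_\lambda(s;z)},\qquad \EE\big[e^{\imath_\lambda(S;z)}\big]\le1\quad\text{for all }z. \label{eq:kkt}
\end{equation}
A test channel of positive rate cannot satisfy \eqref{eq:kkt} at two slopes, so $R$ is differentiable on $(d_{\min},d_{\max})$. Every reproduction $\hat S^k$ satisfies
\begin{equation}
 \EE[\imath_\lambda(S^k;\hat S^k)]=kF(\lambda)-k\lambda\,\EE[\sfd(S^k,\hat S^k)]. \label{eq:lagr}
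\end{equation}
In view of \eqref{eq:wald} and \eqref{eq:lagr}, a code is good if the source information density $\imath_\lambda$ keeps up with the channel information density $\imath$. The proofs below compare the two along each sample path.

\subsection{Fixed-length codes}

\begin{thm}\label{th:fixed}
Under assumptions A1--A3, for every DMC with $C>0$,
\begin{equation}
 Cn^\star(k,d)=kR(d)+O(\log k). \label{eq:fixed}
\end{equation}
More precisely, whenever $nC/k$ lies in a small neighborhood of $R(d)$, some feedback code of length $n$ has
\begin{equation}
 \EE[\sfd(S^k,\hat S^k)]\le D\Big(\frac{nC}k\Big)+K\frac{\log k}k. \label{eq:fixedD}
\end{equation}
Its only feedback consists of $O(\log\log k)$ acknowledgements.
\end{thm}

\begin{proof}
Since $D$ has a negative derivative at $R(d)$, \eqref{eq:fixedD} and \eqref{eq:converse} imply \eqref{eq:fixed}. We may assume that $k$ is large.

We use the Poisson functional representation \cite{leg18,la}. Let $\omega_1,\omega_2,\dots$ be i.i.d.\ with law $q$, let $T_1<T_2<\cdots$ be an independent Poisson process of unit rate, and let $f$ be a probability density with respect to $q$. If $J$ minimizes $T_j/f(\omega_j)$, then
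\begin{equation}
 \omega_J\sim fq,\qquad \EE[J\,|\,\omega_J]\le1+f(\omega_J). \label{eq:pfr}
\end{equation}

\textit{Code construction:} Put $m(r)=K_1\sqrt{r\log r}$, with $K_1$ a large constant. Take an optimal test channel with $kI(S;Z)=C(n-m(n))$. Its slope $\lambda$ is bounded away from $0$ and $\infty$. Define the bounded functions
\begin{equation}
 \xi(s,z)=e^{-\imath_\lambda(s;z)},\qquad g(s,z)=\xi(s,z)\big[D(P_{Z|S=s}\|P_Z)-\imath_\lambda(s;z)-1\big]+1.
\end{equation}
Multiplication by $\xi$ turns $P_{SZ}$ into $P_S\times P_Z$. Hence $\EE[\xi(S,Z)]=1$. By Jensen's inequality, also $g_0\triangleq\EE[g(S,Z)]\ge I(S;Z)$.

The decoder keeps a reproduction $z^k$, which is improved in stages. Let a stage begin with $r$ channel uses left. Put $\eta=1$ in the first stage, and $\eta=C(r-m(r))/(kg_0)$ afterwards. Let $q$ be the law of a pattern of length $k$ with independent entries, each blank with probability $1-\eta$ and drawn from $P_Z$ otherwise. In the first stage let $f(\omega)=e^{\imath_\lambda(S^k;\omega)}$. In later stages, with $\xi_i=\xi(S_i,z_i)$, let
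\begin{equation}
 \log f(\omega)=\imath_\lambda(S^k;z^k\circ\omega)-\imath_\lambda(S^k;z^k)-\sum_{i=1}^k\log\big(1+\eta(\xi_i-1)\big). \label{eq:f}
\end{equation}
By \eqref{eq:kkt}, $f$ is a density with respect to $q$. Under $fq$ the entries are independent. Entry $i$ carries a letter with probability $\eta\xi_i/(1+\eta(\xi_i-1))$, and that letter has law $P_{Z|S=S_i}$.

Using fresh common randomness, the encoder computes $J$ and sends the $J$th of $\lfloor e^{Cr}\rfloor$ codewords drawn i.i.d.\ from $P_X^\star$. It sends the first codeword if $J$ is too large. As in \cite[Theorem 2]{kpv}, the decoder uses unequal thresholds. It acknowledges as soon as the information density of some codeword $j$ reaches $\log j+4\log r$, and replaces $z^k$ by $z^k\circ\omega_j$. After the first stage it ignores patterns with $|\omega_j|>K_2r$, for a large constant $K_2$. The encoder always assumes that decoding was correct.

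If $r'$ channel uses remain and $r_0\le r'\le2m(r)$, another stage begins. Otherwise a fixed letter is sent until time $n$. The constant $r_0$ is so large that $2m(r)\le r^{2/3}$ for $r\ge r_0$. There are thus $O(\log\log k)$ stages, and the values of $r$ after the first stage add up to $O(\sqrt{k\log k})$.

\textit{Analysis:} Call a stage successful if the following hold.
\begin{enumerate}[(i)]
\item In the first stage, the sums $\sum_i(\xi_i-1)$ and $\sum_i(g(S_i,z_i)-g_0)$ for $z^k=\omega_J$ are at most $K\sqrt{k\log k}$ in absolute value. In a later stage, $|\omega_J|\le K_2r$.
\item $|\log f(\omega_J)-C(r-m(r))|\le K\sqrt{r\log r}$.
\item $|\log J-\log f(\omega_J)|\le4\log r$.
\item The information density of the transmitted codeword stays within $K\sqrt{r\log r}$ of its mean, and no other codeword reaches its threshold.
\end{enumerate}
We claim that after successful stages, the next one fails with conditional probability $O(r^{-2})$. We also claim that the constants in (ii) and (iv) can be chosen independently of $K_1$.

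Condition (i) follows from the bounds of Hoeffding and Chernoff. Later stages alter only $O(\sqrt{k\log k})$ coordinates, so both sums in (i) remain $O(\sqrt{k\log k})$ throughout. Expanding \eqref{eq:f} in $\eta=O(r/k)$, we get in every later stage
\begin{align}
 \Big|\sum_i\log\big(1+\eta(\xi_i-1)\big)\Big|&=O\big(r\sqrt{\log k/k}\big), \label{eq:waste}\\
 \EE[\log f(\omega_J)]=\eta\sum_ig(S_i,z_i)+O(\eta^2k)&=C(r-m(r))+O\big(r\sqrt{\log k/k}\big).
\end{align}
The last remainder is $o(\sqrt r)$. In the first stage the mean is exactly $C(n-m(n))$. In every stage, $\log f(\omega_J)$ is a sum of independent bounded terms with total variance $O(r)$, so Bernstein's inequality gives (ii).

The upper bound on $J$ in (iii) follows from \eqref{eq:pfr} and Markov's inequality. With (ii), it gives $J\le e^{Cr}$. The lower bound then fails only if $f(\omega_j)>jr^4$ for some $j\le e^{Cr}$. That has probability at most
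\begin{equation}
 \sum_{j\le e^{Cr}}\frac1{jr^4}=O(r^{-3}).
\end{equation}
The same sum bounds the probability that a wrong codeword reaches its threshold, because the exponential of its information density is a martingale of mean one. Hoeffding's inequality gives the rest of (iv). This proves the claims.

If $K_1$ is large, a successful stage is decoded correctly and leaves between $0$ and $2m(r)$ channel uses. Consider the contribution of each stage to
\begin{equation}
 \Phi=\imath(X^n;Y^n)-\imath_\lambda(S^k;\hat S^k).
\end{equation}
In a successful stage, the channel information density is at most $\log f(\omega_J)+8\log r+K$. By \eqref{eq:f}, the contribution is at most $8\log r+K$, plus \eqref{eq:waste} after the first stage. These contributions add up to $O(\log k)$. The first failed stage and all that follows it contribute $O(r)$, with conditional probability $O(r^{-2})$. This adds $O(1)$ to the mean, as does a final stretch of fewer than $r_0$ uses. Thus $\EE[\Phi]\le K\log k$. By \eqref{eq:wald} and \eqref{eq:lagr},
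\begin{equation}
 k\lambda\,\EE[\sfd(S^k,\hat S^k)]\le kF(\lambda)-nC+K\log k.
\end{equation}
Since $F(\lambda)\le nC/k+\lambda D(nC/k)$, this is \eqref{eq:fixedD}.
\end{proof}

\subsection{Singular channels}

A DMC is \emph{singular} if, for each $y$, all nonzero values of $W(y|x)$ are equal. The classical converse behind \eqref{intro:noiseless} extends to these channels.

\begin{thm}\label{th:singular}
Assume A1--A3, put $\lambda=-R'(d)$, and suppose that $\imath_\lambda(S;z)$ has positive variance for each $z$. For every singular DMC,
\begin{equation}
 C\ell^\star(k,d)\ge kR(d)+\tfrac12\log k-O(1).
\end{equation}
\end{thm}

\begin{proof}
Given $(U,Y^\tau)$, the source has its prior law conditioned on the set $A$ of sequences that could have produced the output. Hence $\EE[-\log P_{S^k}(A)]=I(S^k;Y^\tau|U)\le C\,\EE[\tau]$.

Fix $z^k$ and tilt $P_{S^k}$ by $e^{\imath_\lambda(\cdot;z^k)}$. The normalizing constant is at most one by \eqref{eq:kkt}. By the Berry--Esseen theorem, the tilted probability that $\imath_\lambda(S^k;z^k)$ lies in a given unit interval is at most $K/\sqrt k$. Summing over intervals gives $\PP[\imath_\lambda(S^k;z^k)\ge x]\le Ke^{-x}/\sqrt k$ for all $x$. Dividing by $P_{S^k}(A)$ and integrating,
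\begin{equation}
 \EE[\imath_\lambda(S^k;z^k)\,|\,S^k\in A]\le-\log P_{S^k}(A)-\tfrac12\log k+K.
\end{equation}
Take $z^k$ to be the decoder's output and average. By \eqref{eq:lagr}, the left side averages to at least $kR(d)$.
\end{proof}

The variance condition holds for the BSS at every $0<d<\frac12$, and for every nondegenerate finite source at small Hamming distortion.

\subsection{Positive channels}

\begin{defn}
The source and the channel are \emph{submatched} at slope $\lambda$ if there are an optimal test channel, an integer $r$, a map $\phi$ from $r$ source letters to $\mata$, and a kernel $P_{Y|Z^r}$ such that $\phi(S^r)\sim P_X^\star$ and
\begin{equation}
 W(y|\phi(s^r))=\sum_{z^r}P_{Y|Z^r}(y|z^r)\prod_{i=1}^rP_{Z|S}(z_i|s_i). \label{eq:sub}
\end{equation}
\end{defn}

Matching in the sense of \cite{grv} asks that uncoded transmission realize the test channel. Condition \eqref{eq:sub} asks only that it be a degraded version of the test channel. The BSS and a BSC with crossover probability $p<\frac12$ are submatched at every $d\le p$.

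More generally, take a finite source with Hamming distortion and a positive DMC, and suppose that $\phi(S^r)\sim P_X^\star$ for some $\phi$. Then the pair is submatched at all small $d$. Indeed, $P_{Z|S}$ tends to the identity as $d\to0$, so the solution $P_{Y|Z^r}$ of the linear system \eqref{eq:sub} has unit row sums and tends to a positive matrix.

\begin{thm}\label{th:positive}
Assume A1--A3, and let the DMC be positive with $C>0$.
\begin{enumerate}[(a)]
\item If the pair is submatched at all slopes near $-R'(d)$, then
\begin{equation}
 C\ell^\star(k,d)=kR(d)+O(1).
\end{equation}
\item For every nondegenerate finite source with Hamming distortion there is a $d_0>0$ such that, for $0<d<d_0$,
\begin{equation}
 C\ell^\star(k,d)\le kR(d)+\frac{K_W}{\log(1/d)}\log k+O(1).
\end{equation}
The constant $K_W$ depends only on the channel.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Delta$ be the claimed bound on the redundancy. It suffices to construct, uniformly for $\lambda$ near $-R'(d)$, a code with
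\begin{equation}
 C\,\EE[\tau]\le\EE[\imath_\lambda(S^k;\hat S^k)]+\Delta. \label{eq:goal}
\end{equation}
To see this, note that $C\ell^\star(k,\cdot)/k$ is convex by time sharing, and that it converges to $R$ by Theorem \ref{th:fixed} and \eqref{eq:converse}. Its supporting slopes $-\lambda_k$ at $d$ therefore converge to $R'(d)$. If the code for $\lambda_k$ has distortion $d'$, then \eqref{eq:goal} and \eqref{eq:lagr} give
\begin{equation}
 C\ell^\star(k,d)+k\lambda_kd\le C\,\EE[\tau]+k\lambda_kd'\le kF(\lambda_k)+\Delta\le kR(d)+k\lambda_kd+\Delta.
\end{equation}
In case (a) we regard $r$ source letters as one. The letters left over cost $O(1)$ in \eqref{eq:goal}, so we may take $r=1$.

The source will be cut into blocks, and the description of each block will be selected by Theorem \ref{th:refund}. The carrier for that selection is a channel codeword for the descriptions already selected. In case (b) we start from a block of constant size and let the blocks grow quickly. In case (a) uncoded source letters supply a long first carrier, and two blocks suffice.

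\textit{Notation:} Let $o$ be what the decoder has already observed about a source letter. It is either nothing, written $\varnothing$, or in case (a) the output $Y$ of the Markov chain $S-Z-Y$ defined by \eqref{eq:sub}. Put $P_{Z|\varnothing}=P_Z$, $P_{Z|y}=P_{Z|Y=y}$, and
\begin{equation}
 \imath_\lambda(s;z|\varnothing)=\imath_\lambda(s;z),\qquad \imath_\lambda(s;z|y)=\imath_\lambda(s;z)-\imath(\phi(s);y). \label{eq:resid}
\end{equation}
Then $e^{\imath_\lambda(s;z|o)}$ is the density of the posterior $P_{Z|s,o}$ with respect to $P_{Z|o}$. Define
\begin{align}
 \delta(z,o)&=\EE[\imath_\lambda(S;z|o)\,|\,Z=z]=D(P_{S|Z=z}\|P_{S|o})\ge0,\\
 \varrho&=-\log\EE\big[e^{-\delta(Z,\varnothing)}\big],\qquad v=\EE\big[(\imath_\lambda(S;Z)-\delta(Z,\varnothing))^2\big],
\end{align}
and extend $\delta$ additively to strings. In case (a), $\EE[\delta(Z,\varnothing)]=I(S;Z)\ge C$, so $\varrho$ is bounded away from zero. In case (b), for small $d$, the backward test channel is symmetric with error probability $d$ \cite[Section 9.5]{gallager}. Hence $\varrho\to-\log\sum_sP_S(s)^2>0$ and $v=O(d\log^2(1/d))$ as $d\to0$.

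\textit{Parameters:} Let $h=\lceil c^{-1}\log k\rceil$, with $c$ from \eqref{eq:gradederr}. Set aside $h$ short source segments $S^{(1)},\dots,S^{(h)}$ of lengths $1,\dots,h$. Divide the rest into blocks of lengths $m_1,\dots,m_L$. Block $j$ is handled in phase $j$, which has $n_j$ channel uses. Put $N_j=n_1+\dots+n_j$ and $m_0=m_1$. We require
\begin{equation}
 n_j\ge25,\qquad n_L=\Omega(k),\qquad(\beta+\log|\matb|)N_j\le\tfrac14\varrho\,m_{j-1}. \label{eq:sizes}
\end{equation}

In case (a), take $L=2$ and $m_2=n_1=n_2=\lfloor\theta k\rfloor$, with $\theta$ a small constant.

In case (b), choose $L$ and $\bar m\in[d^{-1},2d^{-3/2}]$ so that the numbers $\bar m\,d^{-(j-1)/2}$ have the required sum. Round them to integers $m_j$ with the same sum, and take $n_j=\lceil d^{3/4}m_j\rceil$. Then $N_j=O(d^{1/4}m_{j-1})$. For small $d$, \eqref{eq:sizes} holds, and
\begin{equation}
 vm_j\le n_j,\qquad L\le1+\frac{2\log k}{\log(1/d)}. \label{eq:caseb}
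\end{equation}

\textit{Code construction:} Phase $j$ selects a label $a_j$. The random objects used in that phase are drawn in advance as part of $U$, independently for every value of $(a_1,\dots,a_{j-1})$ and of the observation string $o$ defined next.

For $j\ge2$ the carrier is drawn i.i.d.\ from $P_X^\star$. The first carrier is an arbitrary fixed string in case (b). In case (a) it is the image of block 2 under $\phi$. For that block, put $o_t=Y_t$ if the signature selected in phase 1 is blank at $t$. In all other cases put $o_t=\varnothing$.

For each scale $u=1,2,\dots$, draw codewords $z_1,z_2,\dots$ for block $j$ independently from $\prod_tP_{Z|o_t}$. Give index $b$ the prior mass
\begin{equation}
 \pi_b=e^{-\rho(z_b)}1\{b\le e^{\rho(z_b)}\},\qquad \rho(z)=\delta(z,o)+3u\sqrt{n_j}.
\end{equation}
Since $\rho\ge0$, every nonnegative function $G$ satisfies
\begin{equation}
 \tfrac12\EE[G(z_1)]\le\EE\sum_b\pi_bG(z_b)\le\EE[G(z_1)]. \label{eq:mass}
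\end{equation}

In the last phase, each index $b$ also comes with two reproductions $z_{b,l,0}$ and $z_{b,l,1}$ of each short segment, drawn i.i.d.\ from $P_Z$. Put
\begin{equation}
 T_b=\frac1{\bar T}\prod_{l=1}^h\frac12\max_{e\in\{0,1\}}\exp\imath_\lambda(S^{(l)};z_{b,l,e}),
\end{equation}
where $\bar T$ is the conditional mean of the product given the source. For large $k$ we have $|\log T_b|\le Kh^2\le\sqrt{n_L}$. In the other phases put $T_b=1$.

Let $s$ be source block $j$. Call $b$ a candidate at scale $u$ if $\pi_b>0$ and $|\imath_\lambda(s;z_b|o)-\delta(z_b,o)|\le u\sqrt{n_j}$. Its weight is
\begin{equation}
 w_b=\pi_b\,e^{\imath_\lambda(s;z_b|o)}\,T_b\in\big[e^{-5u\sqrt{n_j}},\,e^{-u\sqrt{n_j}}\big]. \label{eq:weight}
\end{equation}
The encoder takes the least $u$ at which the total weight $\Omega_u$ of the candidates is at least $\frac18$. It applies Theorem \ref{th:refund} with $\sigma=5u\sqrt{n_j}$, using independent signatures for all $(u,b,i)$. The label is the selected triple $a_j=(u_j,b_j,i_j)$.

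After phase $L$, let $M=(a_1,\dots,a_L)$, and let $B_l$ indicate the better of the two reproductions of $S^{(l)}$. The encoder sends $(M,B_h,\dots,B_1)$ by Theorem \ref{th:graded}, applied with fresh randomness to the conditional law of $M$ given $(U,Y^N)$, where $N=N_L$. These data determine a reproduction $Z^k$ of the whole source. The decoder outputs the reproduction determined by its estimates.

\textit{Analysis of the scales:} Given $(s,o)$, draw $Z'$ from $\prod_tP_{Z|s_t,o_t}$ and put $\mathsf D=\imath_\lambda(s;Z'|o)-\delta(Z',o)$. By \eqref{eq:mass} and \eqref{eq:weight}, conditionally on the source and the earlier phases,
\begin{equation}
 \EE[\Omega_u]\ge\tfrac12\PP\big[|\mathsf D|\le u\sqrt{n_j}\big],\qquad \mathrm{Var}(\Omega_u)\le e^{-u\sqrt{n_j}}.
\end{equation}
If $u^2n_j\ge2\,\EE[\mathsf D^2|s,o]$, then $\EE[\Omega_u]\ge\frac14$, and so $\PP[\Omega_u<\frac18]\le64e^{-5}<\frac12$. The scales are conditionally independent. Thus, with an absolute constant $K$,
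\begin{equation}
 \EE[u_j^2]\le K\big(1+\EE[\mathsf D^2]/n_j\big). \label{eq:scale}
\end{equation}

For a block without observations, $\EE[\mathsf D^2]=vm_j$. For block 2 in case (a), $\mathsf D$ has conditional variance $O(k)$. Its conditional mean is $\sum_t\psi(s_t,o_t)$ for a bounded function $\psi$ with $\EE[\psi(S,Y)]=0$. Let $Y^0$ be as in the proof of Theorem \ref{th:refund}. The pairs $(S_t,Y_t^0)$ are i.i.d.\ copies of $(S,Y)$, and $o_t=Y_t^0$ except at the $|\omega|$ positions of the selected signature. Hence $\EE[\mathsf D^2]\le K(k+\EE[|\omega|^2])=O(k)$, by \eqref{eq:refund} and by \eqref{eq:scale} for $j=1$.

In both cases, therefore, the loss $\mathsf L_j$ of phase $j$ satisfies
\begin{equation}
 \EE[\mathsf L_j+(u_j+i_j+1)\log2]\le K. \label{eq:perphase}
\end{equation}
In case (b) this constant depends only on the channel, by \eqref{eq:caseb}.

\textit{Analysis of the length:} To every label sequence $a$ assign the prior mass $\pi(a)=\prod_j2^{-u_j-i_j-1}\pi_{b_j}$ and the score $\Lambda(a)=\sum_j\Lambda_j$. For $j\ge2$, $\Lambda_j$ is the information density between the outputs of phase $j$ and the carrier overwritten by the signature. The term $\Lambda_1$ is the same, except that only the overwritten positions are counted. The decoder can compute these quantities for every $a$. With $\Xi=\sum_a\pi(a)e^{\Lambda(a)}$, nonnegativity of divergence gives
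\begin{equation}
 H(M|U,Y^N)\le\EE[-\log\pi(M)-\Lambda(M)]+\EE[\log\Xi]. \label{eq:gibbs}
\end{equation}

Now add \eqref{eq:loss} over the phases and substitute \eqref{eq:weight}. In case (a), the positions omitted from $\Lambda_1$ cancel exactly against the terms subtracted in \eqref{eq:resid}. In case (b) they contribute at most $\beta n_1=O(1)$. We obtain
\begin{align}
 &\imath(X^N;Y^N)-\log\pi(M)-\Lambda(M)+h\log2\notag\\
 &\qquad\le\imath_\lambda(S^k;Z^k)+\sum_{j=1}^L\big(\mathsf L_j+(u_j+i_j+1)\log2\big)-\log\bar T+O(1).
\end{align}
Take expectations and use \eqref{eq:wald}, \eqref{eq:gradedtime}, \eqref{eq:perphase} and \eqref{eq:gibbs}. The total length satisfies
\begin{equation}
 C\,\EE[\tau]\le\EE[\imath_\lambda(S^k;Z^k)]+KL+\EE[-\log\bar T]+\EE[\log\Xi]+O(1). \label{eq:total}
\end{equation}
Three estimates turn \eqref{eq:total} into \eqref{eq:goal}.

First, by \eqref{eq:gradederr}, replacing $Z^k$ by the decoder's output changes the first term by at most $K(ke^{-ch}+\sum_lle^{-cl})=O(1)$.

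Second, $\max\{x,x'\}\ge x+x'-\sqrt{xx'}$ gives $\bar T\ge\prod_l(1-\zeta_l/2)$. Here $\zeta_l\le1$ is the square of the mean of $\exp(\frac12\imath_\lambda(S^{(l)};z))$ over a random reproduction $z$. We have $\EE[\zeta_l]=(\EE[\zeta_1])^l$. Also $\EE[\zeta_1]\le1-c$, because $\imath_\lambda$ is bounded and $I(S;Z)$ is bounded away from zero. Hence $\EE[-\log\bar T]\le\sum_l\EE[\zeta_l]=O(1)$.

Third, the outputs depend on the codebook, so we bound $\Xi$ uniformly over output strings. Fix an output string. Let $\Xi_j$ be the sum that defines $\Xi$, truncated after phase $j$, and put $\Xi_0=1$. Each $e^{\Lambda_j}$ is at most $e^{\beta n_j}$ and has mean one over the carrier and the signature. By \eqref{eq:mass}, at every scale,
\begin{equation}
 \EE\sum_b\pi_b\le1,\qquad \EE\sum_b\pi_b^2\le\EE\big[e^{-\rho(z_1)}\big]\le1.
\end{equation}
For a block without observations, the second quantity is at most $e^{-\varrho m_j}$.

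It follows that $\Xi_1$ is a sum of independent terms indexed by $(u,b)$, with mean at most one and variance at most $e^{2\beta n_1-\varrho m_1}$. For $j\ge2$, write $\Xi_{j-1}=\sum_a\chi_a$ and $\Xi_j=\sum_a\chi_a\chi'_a$, with $a$ ranging over $(a_1,\dots,a_{j-1})$. Given the objects of the earlier phases, the $\chi'_a$ are independent, with means at most one and second moments at most $2e^{2\beta n_j}$. Moreover, $\EE\sum_a\chi_a^2\le e^{2\beta N_{j-1}-\varrho m_{j-1}}$. Thus, for all $j\ge1$,
\begin{equation}
 \EE[(\Xi_j-\Xi_{j-1})^+]\le2e^{\beta N_j-\varrho m_{j-1}/2}.
\end{equation}
This increment depends on the first $N_j$ outputs only. Summing over their values and using \eqref{eq:sizes},
\begin{equation}
 \EE\big[\max_{y^N}\Xi\big]\le1+2\sum_je^{-\varrho m_{j-1}/4}=O(1).
\end{equation}
So $\EE[\log\Xi]\le O(1)$, and \eqref{eq:goal} holds with $\Delta=KL+O(1)$. Part (a) follows from $L=2$ and \eqref{eq:converse}. Part (b) follows from \eqref{eq:caseb}.
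\end{proof}

\subsection{Discussion}

\begin{enumerate}
\item Consider the BSS at distortion $d$ and a BSC with crossover probability $p$, where $0<d<p<\frac12$. The redundancies compare as follows.
\begin{center}
\begin{tabular}{lll}
BSC, fixed length, no feedback & $\Omega(\sqrt k)$ & \cite{kop}\\
BSC, fixed length, feedback & $O(\log k)$ & Theorem \ref{th:fixed}\\
Noiseless or erasure channel, feedback & $\Theta(\log k)$ & Theorems \ref{th:fixed} and \ref{th:singular}\\
BSC, variable length, feedback & $O(1)$ & Theorem \ref{th:positive}
\end{tabular}
\end{center}
For large $k$, the BSC needs strictly fewer uses on average than the erasure channel of the same capacity.

\item The proof of Theorem \ref{th:singular} also bounds the entropy of any quantizer whose output is a function of $(S^k,U)$. The description in Theorem \ref{th:positive} escapes that bound because it depends on the channel noise. Thus the $O(\log k)$ room that \cite{kpv} leaves for improving on separated schemes can really be used.

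\item Theorem \ref{th:fixed} does not assume successive refinability in the sense of \cite{ec}, which fails for many sources. For Gaussian sources, refinement in very small steps was studied in \cite{nw}.
\end{enumerate}

\section{Power-limited feedback codes with a side channel}\label{sec:gauss}

We turn to the channel $Y_t=X_t+N_t$ with independent standard normal $N_t$. The first tool runs a weak second signal underneath the Schalkwijk--Kailath scheme \cite{sk}. Superposing a second signal on that scheme goes back to Ozarow \cite{ozarow}. We use the recursive form of Elia \cite{elia}.

\begin{thm}\label{th:side}
Fix $P_0>0$, a message of $b$ bits, and a feedback strategy for $n$ uses of a separate Gaussian channel with unit noise variance and inputs $|V_t|\le1$. The message and the strategy can share $n$ channel uses, with the strategy seeing exactly the channel it was designed for. The expected total energy is at most
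\begin{equation}
 nP_0+(1+P_0)\Big(1+\sum_t\EE[V_t^2]\Big). \label{eq:sideenergy}
\end{equation}
At the end, the decoder recovers the message and all outputs of the separate channel, except with probability at most $(1+1/P_0)(1+2n)4^b(1+P_0)^{-n}$.
\end{thm}

\begin{proof}
Put $g=\sqrt{1+P_0}$ and $g'=g-1/g$. Represent the message by a point $\zeta_1$ of a grid in $[-g',g']$ with spacing $2^{1-b}g'$. With independent common random signs $\varepsilon_t$, let
\begin{equation}
 X_t=\zeta_t+\varepsilon_tV_t,\qquad \zeta_{t+1}=g\zeta_t-g'Y_t=\zeta_t/g-g'(\varepsilon_tV_t+N_t).
\end{equation}
The strategy is given the output $\varepsilon_t(Y_t-\zeta_t)=V_t+\varepsilon_tN_t$. The signs remove all cross terms, so $\EE[\zeta_{t+1}^2]=g^{-2}\EE[\zeta_t^2]+g'^2(1+\EE[V_t^2])$. Since $g'^2/(1-g^{-2})=P_0$,
\begin{equation}
 \sum_{t=1}^{n+1}\EE[\zeta_t^2]\le P_0\Big(1+n+\sum_t\EE[V_t^2]\Big).
\end{equation}
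This gives \eqref{eq:sideenergy}. The decoder computes $\zeta_1-g^{-n}\zeta_{n+1}$ from the outputs and rounds it to the grid. Chebyshev's inequality gives the error bound. Once it knows $\zeta_1$, the decoder recomputes every $\zeta_t$.
\end{proof}

The second tool generates a bit whose bias is known only to the encoder. It is a discrete-time form of stochastic localization \cite{eldan}, and is related to the minimum-energy transmission of one bit in \cite{ppve}. Write $\bar p=1-p$, and let $D(p\|q)$ be the binary divergence.

\begin{thm}\label{th:bit}
There are absolute constants $a_0$ and $K$ such that the following holds for $0<a\le a_0$ and $J\ge1$. An encoder that knows $p\in[0,1]$ and a decoder that does not can use the channel $J$ times with feedback, with inputs $|V_t|\le1$, and output bits $B$ and $\hat B$ such that
\begin{equation}
 \PP[B=1]=p,\qquad \PP[\hat B\ne B]\le e^{-Ja^2/10},\qquad \frac12\sum_t\EE[V_t^2]\le D(p\|\tfrac12)+KJa^4.
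\end{equation}
\end{thm}

\begin{proof}
Let $\psi(x)=\frac12\sin2x$. Start from $p_0=p$ and $q_0=\frac12$. For $0\le t<J$, send $V_t=a(p_t-q_t)$ and update
\begin{equation}
 p_{t+1}=p_t+p_t\bar p_t\,\psi(aN_t),\qquad q_{t+1}=q_t+q_t\bar q_t\,\psi\big(a(V_t+N_t)\big).
\end{equation}
The encoder knows $N_t$ through feedback, and the decoder can compute $q_t$. The encoder draws $B$ with mean $p_J$, and the decoder outputs $\hat B=1\{q_J>\frac12\}$. Since $p_t$ is a martingale, $\PP[B=1]=p$.

Consider one step from $(p,q)$ to $(p',q')$, with input $V$. Let $\psi_1$ and $\psi_2$ be the two values of $\psi$ above. Then $\EE[\psi_1]=0$. Up to higher order in $a$, $\EE[\psi_2]=a^2(p-q)$ and $\EE[\psi_1^2]=\EE[\psi_1\psi_2]=\EE[\psi_2^2]=a^2$. Since $\EE[p']=p$, Taylor expansion gives
\begin{align}
 \EE[D(p'\|q')]-D(p\|q)&=\EE\Big[p'\log\frac{1+\bar p\psi_1}{1+\bar q\psi_2}+\bar p'\log\frac{1-p\psi_1}{1-q\psi_2}\Big]=-\frac{V^2}2+O(a^4), \label{eq:kl}\\
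 \EE\Big[p'\sqrt{\bar q'/q'}\Big]&=p\sqrt{\bar q/q}\;\EE\bigg[(1+\bar p\psi_1)\sqrt{\frac{1-q\psi_2}{1+\bar q\psi_2}}\bigg]=p\sqrt{\bar q/q}\,\Big(1-\frac{a^2}8+O(a^4)\Big). \label{eq:bhat}
\end{align}
There are no terms of odd order, because the step is invariant under $(a,N_t)\mapsto(-a,-N_t)$. The remainders are uniform in $p$ and $q$, because $|\psi|\le\frac12$ and all derivatives in $a$ are bounded by polynomials in $|N_t|$.

Summing \eqref{eq:kl} gives the energy bound. By symmetry, \eqref{eq:bhat} also holds for $\bar p\sqrt{q/\bar q}$. Hence
\begin{equation}
 \PP[\hat B\ne B]\le\EE\Big[p_J\sqrt{\bar q_J/q_J}+\bar p_J\sqrt{q_J/\bar q_J}\Big]\le(1-a^2/10)^J.\qedhere
\end{equation}
\end{proof}

\section{The delay-distortion tradeoff at low complexity}\label{sec:fast}

\subsection{Problem setup}

A code of length $n$ has average power $P$ if $\sum_t\EE[X_t^2]\le nP$. The capacity is $C=\frac12\log(1+P)$. We count operations on real numbers, as is usual for the Schalkwijk--Kailath scheme. An arithmetic operation, a comparison, a sine, a random draw, and an evaluation of the test channel each cost one unit. The code is designed in advance, and the design time is not counted.

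\subsection{Previous results on polarization}

Polar codes \cite{arikan} give efficient lossy compression \cite{ku} and channel simulation \cite{sbpw}. Their redundancy comes from the bits that fail to polarize. Large kernels reduce the number of such bits to $k^{1/2+\epsilon}$ \cite{gry,wd,wang}. The following lemma is a version of that known fact. We include a short proof of the form we need.

For a bit $A$ and an observation $O$, let $e$ be the least probability of error in guessing $A$ from $O$, and put $x(A|O)=\min\{e,\frac12-e\}$.

\begin{lemma}\label{lem:kernel}
For every $0<\alpha\le\frac1{30}$ there is an integer $\kappa$ with the following property. For every pair $(A,O)$ there is an invertible binary $\kappa\times\kappa$ matrix $\mathsf G$ such that, for $\kappa$ independent copies of the pair and $B^\kappa=\mathsf GA^\kappa$,
\begin{equation}
 \sum_{i=1}^\kappa x(B_i|O^\kappa,B^{i-1})^\alpha\le\kappa^{1/2+3\alpha}\,x(A|O)^\alpha.
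\end{equation}
\end{lemma}

\begin{proof}
Write $x=x(A|O)$ and $x_i=x(B_i|O^\kappa,B^{i-1})$, and let $\kappa$ be large.

Suppose that $x\ge\kappa^{-2}$. Let $H$ be $H(A|O)$ in bits, and put $s=\kappa^{(1+\alpha)/2}$. The variable $-\log_2P_{A|O}(A|O)$ exceeds $u$ with probability at most $2^{1-u}$. By Bernstein's inequality, the sum of $\kappa$ copies is within $s$ of $\kappa H$ except with probability $2e^{-c\kappa^\alpha}$. Choose $\mathsf G$ uniformly among invertible matrices. Its first $i$ rows form a universal hash function. For $i\le\kappa H-2s$, the leftover hash lemma makes $B^i$ nearly uniform given $O^\kappa$. For $i>\kappa H+2s+1$, the random binning bound makes $A^\kappa$ nearly determined by $(O^\kappa,B^{i-1})$. In both ranges $\EE[x_i]\le Ke^{-c\kappa^\alpha}$. So some $\mathsf G$ has $\sum_ix_i^\alpha\le4s+3\le\kappa^{1/2+\alpha}$. This suffices because $x^\alpha\ge\kappa^{-2\alpha}$.

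Suppose that $x<\kappa^{-2}$. Put $t=\lceil2/\alpha\rceil+1$. By the Gilbert--Varshamov bound, there is a linear code of length $\kappa$ and distance greater than $2t$ with $\rho=O(t\log\kappa)$ parity checks.

If $x=e$, let the first $\rho$ rows of $\mathsf G$ be these checks. They determine $A^\kappa$ unless more than $t$ of the individual guesses are wrong.

If $x=\frac12-e$, let the first $\kappa-\rho$ rows generate the code. Given $O^\kappa$, the Fourier coefficient of $A^\kappa$ at a vector of weight $w$ has mean absolute value $(2x)^w$. Hence $x_i$ is at most $\frac12\sum(2x)^w$, summed over the nonzero vectors in the span of the first $i$ rows.

In both cases all $x_i$ are at most $2\kappa x$, and all but $\rho$ of them are at most $(2\kappa x)^{t+1}\le(2\sqrt x)^{t+1}$. Therefore $\sum_ix_i^\alpha\le\rho(2\kappa x)^\alpha+K\kappa x^{1+\alpha}\le\kappa^{1/2}x^\alpha$.
\end{proof}

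Apply the lemma recursively, with a separate kernel for each synthetic pair. For $m$ a power of $\kappa$, this gives an invertible linear map $A^m\mapsto B^m$ with
\begin{equation}
 \sum_{i=1}^mx(B_i|O^m,B^{i-1})^\alpha\le m^{1/2+3\alpha}. \label{eq:polar}
\end{equation}
The inverse map takes $O(m\log m)$ operations. So does the sequential computation of all $\PP[B_i=1|O^m,B^{i-1}]$ by successive cancellation.

\subsection{Fixed-length feedback codes}

\begin{thm}\label{th:fast}
Assume A1--A3, and fix $P>0$ and $0<\epsilon<1$. For all large $k$ there is a fixed-length feedback code for the Gaussian channel with average power $P$, average distortion at most $d$, and
\begin{equation}
 Cn\le kR(d)+k^\epsilon.
\end{equation}
Encoding and decoding take $O(k\log^2k)$ operations.
\end{thm}

\begin{proof}
The bits that polarize are sent digitally or drawn from common randomness. The roughly $\sqrt k$ others are generated over the side channel. Each of them gets roughly $\sqrt k$ uses, and so wastes only about $1/\sqrt k$ nats.

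\textit{Source transform:} Put $\alpha=\epsilon/30$ and $d_1=d-k^{21\alpha-1}$, and take an optimal test channel at distortion $d_1$. Partition $[0,1)$ into intervals of lengths $P_Z(z)$. Draw a point uniformly from the interval of $Z$, and let $A$ consist of its first $L=\lceil2\log_2k\rceil$ binary digits. Then $A$ is uniform, and it determines $Z$ except with probability $O(k^{-2})$. Consequently $R(d)\le I(S;A)\le R(d_1)$.

Write $k=\sum_jc_j\kappa^j$ with all $c_j\in\{1,\dots,\kappa\}$, and cut the source into $c_j$ blocks of length $\kappa^j$ for each $j$. Reproduce the blocks shorter than $k^{20\alpha}$ arbitrarily. They contain $O(k^{20\alpha})$ letters. Order the remaining $O(\log k)$ blocks by increasing length. Consecutive lengths differ by a factor of at most $\kappa$.

In a block of length $m$, apply \eqref{eq:polar} to each of the $L$ digit positions in turn, with the source and the earlier digits as the observation. This gives bits $B_1,\dots,B_{Lm}$. Put $p_i=\PP[B_i=1|S^m,B^{i-1}]$ and $e_i=\EE[\min\{p_i,\bar p_i\}]$. By the chain rule,
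\begin{equation}
 \sum_i\EE[D(p_i\|\tfrac12)]=mI(S;A). \label{eq:chain}
\end{equation}
Call $i$ \emph{frozen} if $e_i\ge\frac12-k^{-4}$, \emph{digital} if $e_i\le k^{-4}$, and \emph{analog} otherwise. By \eqref{eq:polar}, the number $G$ of analog indices satisfies
\begin{equation}
 G\le Lm^{1/2+3\alpha}k^{4\alpha}=o(m).
\end{equation}
A frozen term of \eqref{eq:chain} is $O(k^{-4})$, and a digital term is $\log2-O(k^{-3})$. In particular, the number of digital indices is at least $cm$.

\textit{Encoder:} The encoder generates the bits in order. It reads a frozen bit from the common randomness and draws a digital bit with mean $p_i$. It generates an analog bit by Theorem \ref{th:bit}, with $p=p_i$ and
\begin{equation}
 J=\lfloor m^{1/2-3\alpha}k^{-5\alpha}\rfloor\ge k^{3\alpha}-1,\qquad a^2=\frac{\log^2k}J.
\end{equation}
Only the frozen bits deviate from their ideal conditional laws. The joint law of the source and all the bits is therefore within total variation $Lk\cdot k^{-4}\le k^{-2}$ of the ideal one. On histories of ideal probability zero we put $p_i=\frac12$.

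A block needs $JG=o(m)$ uses of the side channel, and its excess energy is $O(GJa^4)=O(k^{15\alpha}\log^5k)$. Transmission takes place in frames, one more than there are blocks. Frame $j$ uses Theorem \ref{th:side} to carry the $b_{j-1}$ digital bits of block $j-1$ as its message, and the analog bits of block $j$ on its side channel. Let $\mathcal E$ be the sum of $1+\sum_t\EE[V_t^2]$ over the frames. It does not depend on $P_0$. By \eqref{eq:chain} and Theorem \ref{th:bit}, we have $\mathcal E=o(k)$ and
\begin{equation}
 \sum_jb_j\log2+\frac{\mathcal E}2\le kR(d_1)+O(k^{16\alpha})\le kR(d)+O(k^{21\alpha}). \label{eq:budget}
\end{equation}

\textit{Power and length:} Put $n=\lfloor(kR(d)+k^\epsilon)/C\rfloor$ and
\begin{equation}
 1+P_0=\frac{1+P}{1+\mathcal E/n},\qquad C_0=\tfrac12\log(1+P_0)\ge C-\frac{\mathcal E}{2n}.
\end{equation}
Then $P_0\to P$. Let the first frame be as long as the first block. For $j\ge2$, let frame $j$ have length $n_j=\lceil(b_{j-1}\log2+2\log k)/C_0\rceil$. Each frame is at least a constant multiple of the length of the block whose analog bits it carries, so its side channel is long enough. By \eqref{eq:budget},
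\begin{equation}
 C_0\sum_jn_j\le kR(d)+O(k^{21\alpha})-\frac{\mathcal E}2\le nC-\frac{\mathcal E}2\le nC_0.
\end{equation}
The frames thus fit into $n$ channel uses, and the encoder is silent in the rest. By \eqref{eq:sideenergy}, the expected energy is at most $nP_0+(1+P_0)\mathcal E=nP$.

\textit{Decoder:} From each frame the decoder recovers the message and then the analog bits. It then inverts the transforms. A frame fails with probability $O(k^{-3})$, and an analog bit with probability at most $e^{-(\log k)^2/10}$. The average distortion is therefore at most $d_1+O(k^{20\alpha-1})\le d$. The transforms take $O(Lk\log k)$ operations, which dominates the remaining work.
\end{proof}

\section{Conclusions}

\begin{enumerate}
\item Under an average distortion criterion, feedback alone gives convergence to Shannon's limit at speed $O(\frac{\log k}k)$ on every DMC. Variable length is not needed, and on singular channels this order is optimal.

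\item The redundancy $\frac12\log k$ of lossy compression is not a limit on lossy transmission. On positive channels with feedback, its coefficient tends to zero with the Hamming distortion. For submatched pairs the logarithmic term disappears.

\item On the Gaussian channel, feedback gives redundancy $k^\epsilon$ at fixed blocklength in nearly linear time, for every source satisfying A1--A3.

\item Several questions remain open. We have no logarithmic lower bound for positive channels, and we do not know whether the redundancy of the BSS over the BSC is bounded when $d>p$. We also do not know whether Theorem \ref{th:positive} holds at fixed length, or whether Theorem \ref{th:fast} extends to discrete channels. Unbounded distortion measures are not covered.
\end{enumerate}

\end{document}
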